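# Long range scattering for the Klein-Gordon-Schrödinger system in space dimension one with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct modified wave operators for the Klein-Gordon-Schrödinger system with Yukawa coupling on the line. The asymptotic states are Schwartz functions of arbitrary size, with no support condition. We require only that the product of the two asymptotic amplitudes vanish to a finite order at finitely many resonant velocities. The admissible states are dense in the energy space. Both components of the solution acquire logarithmic phases. The main point is a polynomial bound for the linearized evolution, which has resonant three-wave interactions and coefficients decaying only as $t^{-1/2}$.

AMS Classification: Primary 35P25. Secondary 35B34, 35B40, 35Q55.

Key words: Long range scattering, modified wave operators, Klein-Gordon-Schrödinger system, resonances.

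## 1. Introduction

The subject of this paper is the construction of modified wave operators for the Klein-Gordon-Schrödinger system (KGS)$_1$ in $1+1$ dimensional space time,

$$
\begin{cases} i\partial_t u=-\tfrac12\partial_x^2u+Au\\ (\Box+m^2)A=-|u|^2 .\end{cases}\tag{1.1}
$$

Here $u$ is complex valued, $A$ is real valued, $\Box=\partial_t^2-\partial_x^2$ and $m>0$. The system describes a nucleon field coupled to a scalar meson field. Its Cauchy problem is classical [1] [5]. In dimension one it is globally well posed in the energy space $X=H^1\oplus H^1\oplus L^2$ for $(u,A,\partial_tA)$.

The known scattering results concern higher dimensions. In dimension three the system is short range, and small solutions scatter under localization or symmetry assumptions [22] [3]. Dimension two is the borderline case. There Ozawa and Tsutsumi [15] constructed wave operators for small data under a support condition, by the method introduced in [14]. Shimomura [19] [20] [21] removed the support condition and the smallness of the Klein-Gordon data. The Schrödinger data remain small in those works; see the review [7]. For scalar Schrödinger equations at the critical long range power, large asymptotic states have recently been treated in [10] [18]. We know of no construction of wave operators for (1.1), even for small data.

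Dimension one lies well beyond the borderline. Free solutions decay as $t^{-1/2}$, so that Gronwall's inequality bounds the linearized evolution only by $\exp(C\sqrt t)$. The quadratic terms cannot be removed by a normal form [17], because they are resonant. In dimension one, a space time resonance already spoils the decay of the first Duhamel iterate [2]. After rescaling $[T,2T]$ to unit length, one is in the large amplitude regime of geometric optics studied in [9] [11]. For plane phases, a resonance of amplifying type then does produce a growth $\exp(c\sqrt T)$ [11]. Such a resonance is present in (1.1), since a sufficiently fast nucleon can emit a meson.

In the present paper we prove that the linearized evolution nevertheless grows at most polynomially. From this we obtain modified wave operators for a dense set of asymptotic states, with no size restriction on either component. The construction has two steps, organized as in [6] [7].

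**Step 1.** Given an approximate solution $(u_a,A_a)$, we set $(u,A)=(u_a+v,A_a+B)$ and solve

$$
\begin{cases} i\partial_t v=-\tfrac12\partial_x^2v+A_av+Bu_a+Bv-R_1\\ (\Box+m^2)B=-2\,\mathrm{Re}\,\bar u_av-|v|^2-R_2\end{cases}\tag{1.2}
$$

with $(v,B)$ vanishing at $t=\infty$. The remainders are

$$
R_1=i\partial_tu_a+\tfrac12\partial_x^2u_a-A_au_a,\qquad R_2=(\Box+m^2)A_a+|u_a|^2 .\tag{1.3}
$$

As in [6], the real potential $A_a$ drops out of the $L^2$ estimate of $v$, and solutions are compared only in a low norm. The difficulty is the coupling through $u_a$. We use the norm

$$
\|(v,B)\|_*^2=\|v\|^2+\tfrac12\|\omega^{1/2}B\|^2+\tfrac12\|\omega^{-1/2}\partial_tB\|^2 ,\tag{1.4}
$$

where $\|\cdot\|$ is the $L^2$ norm and $\omega=(m^2-\partial_x^2)^{1/2}$. It counts the total number of quanta. The terms that convert one quantum into another preserve it, as in the Manley-Rowe relations [12]. The remaining term creates pairs. Its resonance is crossed transversally, as in the Landau-Zener problem [23], and Rosenbluth [16] found in plasma physics that such a crossing gives only a finite amplification. We prove a corresponding estimate by a positive commutator argument in the spirit of [13]. Step 1 is carried out in Section 2.

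**Step 2.** We construct $(u_a,A_a)$ with remainders that decay faster than the linearized evolution can grow. The use of very accurate approximate solutions to overcome a linear growth is standard; see for instance [8]. The expansion is of the type used for the Klein-Gordon equation in [4]. Step 2 is carried out in Section 3.

We now describe the leading terms. Throughout, $y=x/t$, $\omega(k)=(k^2+m^2)^{1/2}$, and a hat denotes the unitary Fourier transform. For $|y|<1$ let

$$
\omega_0=m(1-y^2)^{-1/2},\qquad \kappa=y\,\omega_0,\qquad \Omega=m(1-y^2)^{1/2}.\tag{1.5}
$$

To an asymptotic state $(u_+,A_+,\dot A_+)$ in the Schwartz space $\mathcal S$, with $A_+$ and $\dot A_+$ real, we associate the amplitudes

$$
w_+=\widehat u_+,\qquad a_+(y)=(2m)^{-1}e^{-i\pi/4}\,\omega_0^{1/2}\big(\omega_0\widehat A_+(\kappa)+i\widehat{\dot A}_+(\kappa)\big),\tag{1.6}
$$

with $a_+=0$ for $|y|\ge1$. The function $a_+$ is smooth on $\mathbb R$. By stationary phase, the free solutions with these data behave as $(it)^{-1/2}e^{ix^2/2t}w_+(y)$ and $2t^{-1/2}\mathrm{Re}(a_+e^{-it\Omega})$.

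For $n\in\mathbb Z$, $n\neq0$, let

$$
d_n(y)=n\Omega-n^2\kappa^2/2 .\tag{1.7}
$$

For $n<0$ this function does not vanish. For $n\ge1$ it has two simple zeros $\pm y_n$, where $y_n\in(0,1)$ is the solution of

$$
n\,m\,y_n^2=2(1-y_n^2)^{3/2}.\tag{1.8}
$$

We call the $\pm y_n$ the resonant velocities. We define

$$
g=\frac1{d_1}+\frac1{d_{-1}}=\frac{4y^2(1-y^2)}{4(1-y^2)^3-m^2y^4},\tag{1.9}
$$

$$
\varphi=g|a_+|^2-m^{-2}|w_+|^2,\qquad \psi=\frac{g|w_+|^2}{2\omega_0},\qquad \theta=t\,\Omega+\psi\ln t ,\tag{1.10}
$$

where $g|a_+|^2=0$ for $|y|\ge1$, and where $\psi$ and $\theta$ are needed only for $|y|<1$. The modified free solutions are

$$
u_0=(it)^{-1/2}e^{ix^2/2t-i\varphi\ln t}\,w_+,\qquad A_0=2t^{-1/2}\,\mathrm{Re}\,(a_+e^{-i\theta}).\tag{1.11}
$$

We write $\langle y\rangle=(1+y^2)^{1/2}$. The scalar product $\langle\cdot,\cdot\rangle$ of $L^2$ is antilinear in the first factor, and $\|\cdot\|$ also denotes the operator norm. Our result is the following.

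**Proposition 1.1.** *For every $m>0$ and $M>0$ there is an integer $N=N(m,M)$ with the following property. Let $u_+,A_+,\dot A_+\in\mathcal S$, with $A_+$ and $\dot A_+$ real, satisfy*

$$
\|\langle y\rangle^{40}w_+\|_\infty+\|a_+\|_\infty+\|(y^2-y_1^2)^{-1}w_+a_+\|_\infty\le M ,\tag{1.12}
$$

$$
\partial_y^j(w_+a_+)(\pm y_n)=0\qquad\text{for } 1\le n\le N,\quad 0\le j<12N .\tag{1.13}
$$

*Then (1.1) has a solution with $(u,A,\partial_tA)\in\mathcal C(\mathbb R,X)$ such that, as $t\to+\infty$,*

$$
\|(u-u_0,\,A-A_0,\,\partial_t(A-A_0))\|_X=O(t^{-1/2}),\tag{1.14}
$$

$$
\|u-u_0\|_\infty+\|A-A_0\|_\infty=O(t^{-1}).\tag{1.15}
$$

*More precisely, let $(u_a,A_a)$ be the approximate solution of order $N$ constructed in Section 3. Then*

$$
\|(u-u_a,A-A_a)\|_*=O(t^{1-N/2}),\tag{1.16}
$$

*and $(u,A)$ is the only finite energy solution satisfying (1.16). The asymptotic states that satisfy these assumptions for some $M$ are dense in $X$.*

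**Remark 1.1.** The number $M$ is arbitrary, so there is no smallness condition. For given $(A_+,\dot A_+)$ and $N$, (1.13) is a finite set of linear conditions on $u_+$. If $\widehat A_+$ and $\widehat{\dot A}_+$ vanish for $|k|\le\kappa(y_1)$, and in particular if $A_+=\dot A_+=0$, then every $u_+\in\mathcal S$ is allowed. The exponent 40 is not optimal.

**Remark 1.2.** The proposition does not cover all Schwartz states. At the velocities $\pm y_n$, a nucleon can absorb $n$ mesons travelling with it. At $\pm y_1$ the function $g$ has a pole, so that both phases in (1.11) are singular if $w_+a_+\ne0$ there. We do not know the asymptotic behaviour in that case. The conditions with $n\ge2$ are needed for the accuracy of $(u_a,A_a)$, and we do not claim that they are necessary.

**Remark 1.3.** The modified wave operator is the map $(u_+,A_+,\dot A_+)\mapsto(u,A,\partial_tA)(0)$. It does not depend on the choice of $M$ and $N$ (see Remark 3.1). Negative times are treated by time reversal.

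## 2. The Cauchy problem with initial time at infinity

In this section we solve (1.2) under general assumptions on $(u_a,A_a)$. We first recall the elementary theory at finite times.

**Proposition 2.1.** *For any data in $X$ at any initial time, (1.1) has a unique solution with $(u,A,\partial_tA)\in\mathcal C(\mathbb R,X)$. Its norm in $X$ is bounded, uniformly in time, in terms of the norm of the data.*

**Proof.** Since $H^1(\mathbb R)$ is an algebra, local existence and uniqueness follow by contraction. The norm $\|u\|$ and the energy

$$\tfrac12\big(\|\partial_xu\|^2+\|\partial_tA\|^2+\|\omega A\|^2\big)+\int A|u|^2dx$$

are conserved. The last term is bounded by $C\|\omega A\|\,\|u\|^2$, which gives the uniform bound. ∎

We assume that $A_a$ is real and that there are a complex function $w(t,y)$, a real function $A_0(t,x)$ and a constant $M_0\ge 1$ such that, for large $t$,

$$
\|u_a-t^{-1/2}e^{ix^2/2t}w(t,x/t)\|_\infty+\|A_a-A_0\|_\infty\le M_0\,t^{-1},\tag{2.1}
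$$

$$
\|\langle y\rangle^{40}w\|_\infty+t^{1/2}\|A_0\|_\infty\le M_0,\qquad A_0=0\ \text{ for } |x|>t,\tag{2.2}
$$

$$
\|\langle y\rangle^r\partial_y^jw\|_\infty+\|\langle y\rangle^r\,t\partial_tw\|_\infty\le C_r(\ln t)^4\qquad\text{for } j\le4 \text{ and all } r.\tag{2.3}
$$

We study the linear system

$$
\begin{cases} i\partial_t v=-\tfrac12\partial_x^2v+A_av+Bu_a+f_1\\ (\Box+m^2)B=-2\,\mathrm{Re}\,\bar u_av+f_2 .\end{cases}\tag{2.4}
$$

The following conventions hold until the end of the proof of Proposition 2.2. We work on an interval $[T,2T]$, where $T$ is larger than a threshold that may depend on all the data. On the other hand, the constants $C$ and those in $O(\cdot)$ depend only on $m$ and $M_0$. We set

$$\varepsilon=t^{-1/2},\qquad Y=T^{1/100},\qquad \ell=T^{1/10},$$

so that $\ell^2\varepsilon\to0$ as $T\to\infty$.

We fix a smooth function $\nu$ with $0\le\nu\le1$, equal to 1 on $[-1/2,1/2]$ and supported in $[-1,1]$. By (2.3), we may replace $w$ by $\nu(y/Y)w$ at the cost of replacing $M_0$ by $M_0+1$. We therefore assume that $w=0$ for $|y|\ge Y$.

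Let $D=-i\partial_x$, $G=(xD+Dx)/2$ and $\mu=(2\omega)^{-1/2}$. Functions of $y$ act by multiplication at $y=x/t$. We take as new unknowns

$$
W=(b,z),\qquad b=\mu(\omega B+i\partial_tB),\qquad z=e^{ix^2/2t}\,\bar v .\tag{2.5}
$$

Then $B=\mu(b+\bar b)$ and $\|W\|=\|(v,B)\|_*$. With the operator $q=\mu w$, the system (2.4) becomes

$$
\begin{cases} i\partial_tb=\omega b+\varepsilon(qz+\mu\bar w\bar z)+f_b\\ i\partial_tz=(G/t-D^2/2-A_0)z-\varepsilon(q^*b+\bar w\mu\bar b)+f_z ,\end{cases}\tag{2.6}
$$

where by (2.1)

$$
\|f_b\|+\|f_z\|\le C\big(t^{-1}\|W\|+\|f_1\|+\|f_2\|\big).\tag{2.7}
$$

The free generators in the equations for $\bar b$ and $\bar z$ are $-\omega$ and $G/t+D^2/2$. All evolution equations are understood in Duhamel form with respect to the free unitary propagators, which preserve $\mathcal S$. The differential identities below are computed on $\mathcal S$. They extend to $L^2$ solutions because the resulting operators are bounded.

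Since $A_0$ is real and $\langle b,\mu\bar w\bar z\rangle=\langle z,\bar w\mu\bar b\rangle$, we have

$$
\frac d{dt}\|W\|^2=4\varepsilon\,\mathrm{Im}\langle b,qz\rangle+O\big(\|W\|(\|f_b\|+\|f_z\|)\big).\tag{2.8}
$$

The first term on the right is the pair creation term. We need two lemmas to control it.

For a function $p(t,y,k)$, let $\mathrm{Op}(p)=p(t,x/t,D)$, with $D$ acting first. Thus $\mathrm{Op}(p)\phi(D)=\mathrm{Op}(p\phi)$ and $a(y)\mathrm{Op}(p)=\mathrm{Op}(ap)$. We use the norms

$$
|p|_0=\sup\,\langle k\rangle^{3/2}\sum_{j\le2}|\partial_k^jp|,\qquad
|p|_1=|t\partial_tp|_0+\sup\,\langle y\rangle^2\langle k\rangle^{5/2}\sum_{i+j\le4}|\partial_y^i\partial_k^jp| .\tag{2.9}
$$

**Lemma 2.1.** *Let $\phi,\phi_1,\phi_2$ be functions of $k$ whose first derivative at $0$ and whose second derivative are bounded by $C$. Let $a$ be a Lipschitz function of $y$. Then*

$$
\|\mathrm{Op}(p)\|\le C|p|_0,\qquad \phi(D)\mathrm{Op}(p)=\mathrm{Op}(\phi p)+O(t^{-1}|p|_1),\tag{2.10}
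$$

$$
\mathrm{Op}(p)\,a=\mathrm{Op}(pa)+O(t^{-1}|p|_1\|a'\|_\infty),\qquad
\mathrm{Op}(\tilde p)^*\mathrm{Op}(p)=\mathrm{Op}(\bar{\tilde p}\,p)+O(t^{-1}|p|_1|\tilde p|_1).\tag{2.11}
$$

*Let $H_j=c_jG/t+\phi_j(D)$ with $c_j\in\{0,1\}$, and let $h_j=c_jyk+\phi_j(k)$. Then*

$$
i\partial_t\mathrm{Op}(p)+\mathrm{Op}(p)H_2-H_1\mathrm{Op}(p)=\mathrm{Op}\big((h_2-h_1)p\big)+O(t^{-1}|p|_1).\tag{2.12}
$$

*If $p=0$ for $|y|\le1+c$, where $c>0$ depends only on $m$, then $\mathrm{Op}(p)A_0=O(t^{-2}|p|_1)$.*

**Proof.** Fourier transformation in $k$ gives $\mathrm{Op}(p)=\int\check p(x/t,s)e^{isD}ds$, with

$$|\check p|\le C|p|_0\langle s\rangle^{-2},\qquad |\check p|+|\partial_y\check p|\le C|p|_1\langle s\rangle^{-3}.$$

This proves the first part of (2.10). Since $e^{isD}$ is the translation by $s$, it also proves (2.11). It proves the last statement as well, because only $|s|\ge ct$ contributes there.

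Fourier transformation in $y$ gives $\mathrm{Op}(p)=\int e^{i\eta x/t}\,\hat p(\eta,D)\,d\eta$, with $|\hat p|\le C|p|_1\langle\eta\rangle^{-4}\langle k\rangle^{-5/2}$. We have

$$\phi(D)e^{i\eta x/t}=e^{i\eta x/t}\phi(D+\eta/t),\qquad |\phi(k+\eta/t)-\phi(k)|\le Ct^{-1}\langle k\rangle\langle\eta\rangle^2 .$$

The second part of (2.10) follows. Finally (2.12) is a consequence of (2.10) and of the identities

$$
\begin{aligned}
\partial_t\mathrm{Op}(p)&=\mathrm{Op}(\partial_tp-t^{-1}y\partial_yp),\\
t^{-1}G\,\mathrm{Op}(p)&=\mathrm{Op}(ykp)-it^{-1}\mathrm{Op}(y\partial_yp+p/2),\\
t^{-1}\mathrm{Op}(p)\,G&=\mathrm{Op}(ykp)-it^{-1}\mathrm{Op}(k\partial_kp+p/2).\qquad ∎
\end{aligned}
$$

Fourier transformation in $y$ also shows that, for Lipschitz functions $\phi_i$ and with $\mathrm{ad}_PQ=[P,Q]$,

$$
\|\mathrm{ad}_{\phi_1(D)}\cdots\mathrm{ad}_{\phi_j(D)}\,a(x/t)\|\le Ct^{-j}\|a\|_{H^{j+1}}\prod_i\|\phi_i'\|_\infty .\tag{2.13}
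$$

The second lemma describes the crossing of the resonance. Fix a smooth function $e_0$ that equals $k^2/2$ for $|k|\le4$, is at least 8 for $|k|\ge4$, and is constant for large $|k|$. Let $e(k)=Y^2e_0(k/Y)$. We also set

$$\tilde w=\langle y\rangle^{40}w,\qquad \tilde q=\mu\tilde w .$$

Both $\|q\|$ and $\|\tilde q\|$ are bounded by $Q_0=(2m)^{-1/2}M_0$.

**Lemma 2.2.** *There is a time dependent quadratic form $\mathcal E$ on $L^2\oplus L^2$, with $0\le\mathcal E(Z)\le C\|Z\|^2$, such that every solution $Z=(\beta,\zeta)$ of*

$$
\begin{cases} i\partial_t\beta=\omega\beta+\varepsilon q\zeta+f_\beta\\ i\partial_t\zeta=(G/t-e(D))\zeta-\varepsilon q^*\beta+f_\zeta\end{cases}\tag{2.14}
$$

*satisfies*

$$
\frac d{dt}\mathcal E(Z)+4\varepsilon\,\mathrm{Im}\langle\beta,\tilde q\zeta\rangle\ge-C\|Z\|\big(t^{-1}\|Z\|+\|f_\beta\|+\|f_\zeta\|\big).\tag{2.15}
$$

**Proof.** We apply $e^{it\omega}$ to $\beta$, $\zeta$ and the sources, we conjugate $q$ and $\tilde q$ accordingly, and we keep the same notation. Since $e^{it\omega}Ge^{-it\omega}=G+tD^2/\omega$, the system becomes

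$$
i\partial_t\beta=\varepsilon q\zeta+f_\beta,\qquad i\partial_t\zeta=-\varepsilon\sigma\zeta-\varepsilon q^*\beta+f_\zeta ,\tag{2.16}
$$

where

$$
\sigma=\varepsilon(t\Gamma-G),\qquad \Gamma=e(D)+m^2/\omega .\tag{2.17}
$$

The operator $\Gamma$ is bounded and independent of $t$, so that $\sigma$ is self-adjoint on the domain of $G$. The essential fact is that $\Gamma\ge\gamma$, for some $\gamma>0$ depending only on $m$.

We first estimate some commutators. Call *slow* the operators $q$, $\tilde q$, their adjoints, $\Gamma$ and $\Gamma^{1/2}$. Before conjugation, $\sigma$ equals $\varepsilon(t\omega+te(D)-G)$. The functions $\omega+e$ and $k\partial_k(\omega+e)$ have Lipschitz constants $O(Y)$. Moreover

$$[G,a(y)]=-iya'(y),\qquad [G,\phi(D)]=iD\phi'(D).$$

Hence (2.3) and (2.13) give, for slow $Q$ and $Q'$,

$$
\|\mathrm{ad}_\sigma^jQ\|\le Y^3\varepsilon^j\quad(j=0,1,2),\qquad \|\partial_tQ\|+\|[Q,Q']\|\le Y^3\varepsilon^2 .\tag{2.18}
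$$

Since $\bar w\tilde w$ is real, (2.13) also gives

$$
\|q^*\tilde q-\tilde q^*q\|+\|\tilde qq^*-q\tilde q^*\|\le Y^3\varepsilon^2 .\tag{2.19}
$$

No more than three such bounds are multiplied together below, and we estimate the resulting power of $Y$ by $\ell$.

We next choose the weights. Let $L=1+Q_0(16+8/\gamma)$ and define

$$
\alpha=\arctan(\sigma/L),\qquad F=e^{L^2(\alpha+\pi/2)},\qquad S=L^{-1}\sin2\alpha,\qquad \rho=(LF)^{1/2}\cos\alpha .\tag{2.20}
$$

With a prime denoting $d/d\sigma$, we have

$$
F\ge1,\qquad F'=\rho^2,\qquad 4-2\sigma S=4\cos^2\alpha,\qquad S'=2L^{-2}\cos2\alpha\,\cos^2\alpha,\qquad |S|\le C\rho .\tag{2.21}
$$

Let $\mathcal K$ be the class of functions of $\sigma$ that are smooth functions of $\alpha\in[-\pi/2,\pi/2]$. For $h\in\mathcal K$ and $j\ge1$ we have $h^{(j)}=O(\langle\sigma\rangle^{-j-1})$. In particular $h^{(j)}$ has an integrable Fourier transform and $|h^{(j)}|\le C\rho$. For bounded $Q$ let

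$$J_h(Q)=(2\pi)^{-1/2}\int dr\ \widehat{h'}(r)\int_0^1ds\ e^{i(1-s)r\sigma}\,Q\,e^{isr\sigma}.$$

Duhamel's formula gives

$$[h(\sigma),Q]=J_h([\sigma,Q]),\qquad \partial_th(\sigma)=\varepsilon J_h(\Gamma)-(2t)^{-1}\sigma h'(\sigma).$$

Taylor's formula for $e^{-isr\sigma}Qe^{isr\sigma}$ gives

$$J_h(Q)=h'(\sigma)Q+O(\|[\sigma,Q]\|)=h'(\sigma)Q-\tfrac12h''(\sigma)[\sigma,Q]+O(\|\mathrm{ad}_\sigma^2Q\|).$$

Call an operator *small* if it has the form $\rho\,O(\ell\varepsilon)+O(\ell\varepsilon^2)$. For $h\in\mathcal K$ and slow $Q$, the preceding formulas and (2.18) show that

$$
[h(\sigma),Q]\ \text{ is small},\qquad \partial_th(\sigma)=\varepsilon\big(h'(\sigma)\Gamma+\text{small}\big)+O(t^{-1}).\tag{2.22}
$$

The operators $S[\sigma,Q]$ and $\varepsilon^{-1}S\partial_tQ$ are also small. Since $[\rho,Q]=O(Y^3\varepsilon)$, a small operator remains small when multiplied on either side by a slow operator or by a function in $\mathcal K$. If $E$ is small and $Z_1,Z_2\in\{\beta,\zeta\}$, then for any fixed $c>0$ and large $T$,

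$$
\varepsilon|\langle Z_1,EZ_2\rangle|\le C\ell\varepsilon^2\|\rho Z\|\,\|Z\|+C\ell\varepsilon^3\|Z\|^2\le c\,\varepsilon\|\Gamma^{1/2}\rho Z\|^2+t^{-1}\|Z\|^2 .\tag{2.23}
$$

We now define

$$
\mathcal E=\langle\beta,F\beta\rangle+\langle\zeta,F\zeta\rangle+2\,\mathrm{Re}\langle\beta,P\zeta\rangle,\qquad P=SFq+S\tilde q .\tag{2.24}
$$

We have $|S|\le1/L$ and $F\ge1$, and the commutators of $F^{1/2}$ with $q$ and $\tilde q$ are $O(\ell\varepsilon)$. The last term of $\mathcal E$ is therefore bounded in modulus by $2Q_0L^{-1}\|F^{1/2}Z\|^2+C\ell\varepsilon\|Z\|^2$. Hence $0\le\mathcal E\le C\|Z\|^2$.

The sources contribute $O(\|Z\|(\|f_\beta\|+\|f_\zeta\|))$ to the derivative of $\mathcal E$, and we omit them. From (2.16) we obtain

$$
\begin{aligned}
\frac{d\mathcal E}{dt}={}&\langle Z,(\partial_tF)Z\rangle+2\,\mathrm{Re}\langle\beta,(\partial_tP)\zeta\rangle+2\varepsilon\,\mathrm{Im}\langle\beta,(Fq+qF-P\sigma)\zeta\rangle\\
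&-2\varepsilon\,\mathrm{Im}\langle\zeta,q^*P\zeta\rangle-2\varepsilon\,\mathrm{Im}\langle\beta,Pq^*\beta\rangle .
\end{aligned}\tag{2.25}
$$

By (2.19) and (2.22), the operators $q^*P$ and $Pq^*$ differ from their adjoints by small operators. The last line of (2.25) is therefore of the type (2.23). We write $\equiv$ for equality up to terms of that type and up to $O(t^{-1}\|Z\|^2)$. Then (2.21) and (2.22) give

$$
\begin{aligned}
\frac{d\mathcal E}{dt}+4\varepsilon\,\mathrm{Im}\langle\beta,\tilde q\zeta\rangle\equiv{}&\varepsilon\|\Gamma^{1/2}\rho Z\|^2+\varepsilon\,\mathrm{Im}\langle\beta,4\cos^2\!\alpha\,(Fq+\tilde q)\zeta\rangle\\
&+2\varepsilon\,\mathrm{Re}\langle\beta,((SF)'\Gamma q+S'\Gamma\tilde q)\zeta\rangle .
\end{aligned}\tag{2.26}
$$

The four functions $4F\cos^2\alpha$, $4\cos^2\alpha$, $(SF)'$ and $S'$ are of the form $\rho^2h$, where $h$ is respectively

$$4/L,\qquad 4/(LF),\qquad S+2L^{-3}\cos2\alpha,\qquad 2L^{-3}F^{-1}\cos2\alpha .$$

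In each case $h\in\mathcal K$ and $|h|\le4/L$. For $Q=q$ or $\tilde q$, we have up to small operators

$$\rho^2hQ=\rho\,hQ\,\rho,\qquad \rho^2h\Gamma Q=\rho\,\Gamma^{1/2}hQ\,\Gamma^{1/2}\rho .$$

Up to terms of the type (2.23), the last two terms of (2.26) are therefore bounded in modulus by

$$\varepsilon\,Q_0L^{-1}(8/\gamma+16)\,\|\Gamma^{1/2}\rho\beta\|\,\|\Gamma^{1/2}\rho\zeta\|\le\tfrac12\,\varepsilon\|\Gamma^{1/2}\rho Z\|^2 .$$

The remaining half of the first term of (2.26) absorbs the finitely many terms of the type (2.23), if $c$ is small enough. This proves (2.15). ∎

We can now prove the polynomial bound.

**Proposition 2.2.** *Assume (2.1)–(2.3). There exist $\Lambda$ and $C$, depending only on $m$ and $M_0$, and there exists $T_0$, such that the following holds. Let $T_0\le t_1<t_2$, and let $(v,B)$ be a solution of (2.4) with $(v,B,\partial_tB)\in\mathcal C([t_1,t_2],X)$. Assume that*

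$$\|f_1\|+\|f_2\|\le t^{-1}\|(v,B)\|_*+r(t)$$

*for some integrable function $r\ge0$. Then*

$$
\|(v,B)(t_1)\|_*\le C\,(t_2/t_1)^\Lambda\|(v,B)(t_2)\|_*+C\int_{t_1}^{t_2}(t/t_1)^\Lambda\,r(t)\,dt .\tag{2.27}
$$

**Proof.** It suffices to prove that, when $T\le t_1<t_2\le2T$,

$$
\|W(t_1)\|\le C_1\Big(\|W(t_2)\|+\int_{t_1}^{t_2}r(t)\,dt\Big)\tag{2.28}
$$

with $C_1\ge 1$ depending only on $m$ and $M_0$. Iteration over dyadic intervals then gives (2.27) with $2^\Lambda=C_1$. We write $\mathcal R=t^{-1}\|W\|+r$, so that $\|f_b\|+\|f_z\|\le C\mathcal R$ by (2.7).

The pair creation term is resonant where the function

$$\Phi(y,k)=\omega(k)+k^2/2-yk$$

vanishes. For a small $\delta>0$ depending only on $m$, let

$$
\chi_0=\nu\big(\delta^{-1}\langle y\rangle^2\Phi\big)\,\nu(y/2Y),\qquad \chi=\langle y\rangle^{-20}\chi_0 .\tag{2.29}
$$

On the support of $\chi_0$ we have $yk\ge(m+k^2)/2$, provided that $\delta\le m/2$. Therefore

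$$
m/(2|y|)\le|k|\le2|y|\le4Y .\tag{2.30}
$$

Let $y_c=\inf_k(\omega(k)+k^2/2)/|k|$, so that $y_c>1$. By (2.30), on the same support and for $\delta$ small enough,

$$
|y|\ge y_c-\delta/m\ge1+c,\qquad k^2-\Phi\ge c\langle y\rangle^{-2},\qquad 2\omega-\Phi\ge m ,\tag{2.31}
$$

where $c>0$ depends only on $m$. On the support of $(1-\chi_0^2)w$ we have $|\Phi|\ge\frac\delta2\langle y\rangle^{-2}$. Since $\Phi\ge m+k^2/4$ for $|k|\ge4|y|$, it follows that $|\Phi|^{-1}\le C\langle y\rangle^4\langle k\rangle^{-2}$ there. We can thus define

$$
p_1=\frac{\chi\mu\bar w}{\Phi-k^2},\qquad p_2=\frac{\chi\mu\bar w}{\Phi-2\omega},\qquad p_3=\frac{(1-\chi_0^2)\mu w}{\Phi}.\tag{2.32}
$$

Each derivative of $\chi_0$ or of one of the denominators costs at most a factor $C\langle y\rangle^3$. The norm $|\cdot|_0$ involves no derivative in $y$. Hence (2.2) and (2.3) give

$$
|\chi|_1\le C,\qquad |p_j|_0\le C,\qquad |p_j|_1\le Y\qquad(j=1,2,3).\tag{2.33}
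$$

We extract the resonant part $Z=(\beta,\zeta)$ of $W$ by setting

$$
\beta=\mathrm{Op}(\chi)b+\varepsilon\,\mathrm{Op}(p_1)\bar z,\qquad \zeta=\mathrm{Op}(\chi)z+\varepsilon\,\mathrm{Op}(p_2)\bar b .\tag{2.34}
$$

Then $\|Z\|\le C\|W\|$. We apply (2.12) to each of the four terms, noting that $e(k)=k^2/2$ on the support of $\chi$ by (2.30). In the terms containing $p_1$ and $p_2$, the interaction terms of (2.6) contribute $O(\varepsilon^2\|W\|)$, and the error in (2.12) contributes $O(Y\varepsilon^3\|W\|)$. Furthermore $\mathrm{Op}(\chi)A_0=O(t^{-2})$ by (2.31) and Lemma 2.1. We obtain

$$
\begin{aligned}
(i\partial_t-\omega)\beta&=\varepsilon\,\mathrm{Op}(\chi)(qz+\mu\bar w\bar z)+\varepsilon\,\mathrm{Op}\big((k^2-\Phi)p_1\big)\bar z+O(\mathcal R),\\
(i\partial_t-G/t+e(D))\zeta&=-\varepsilon\,\mathrm{Op}(\chi)(q^*b+\bar w\mu\bar b)+\varepsilon\,\mathrm{Op}\big((\Phi-2\omega)p_2\big)\bar b+O(\mathcal R).
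\end{aligned}
$$

By (2.32) and Lemma 2.1, the terms in $\bar z$ and $\bar b$ cancel up to $O(\ell\varepsilon^3\|W\|)$. By Lemma 2.1 again, $\mathrm{Op}(\chi)$ commutes with $q$ and $q^*$ up to $O(\ell/t)$. Thus $Z$ satisfies (2.14) with $\|f_\beta\|+\|f_\zeta\|\le C\mathcal R$.

Since $\chi^2\tilde w=\chi_0^2w$, Lemma 2.1 also gives

$$\langle\beta,\tilde q\zeta\rangle=\langle b,\mathrm{Op}(\chi_0^2\mu w)z\rangle+O(\varepsilon\|W\|^2).$$

Lemma 2.2 now yields

$$
\frac d{dt}\mathcal E(Z)\ge-4\varepsilon\,\mathrm{Im}\langle b,\mathrm{Op}(\chi_0^2\mu w)z\rangle-C\|W\|\mathcal R .\tag{2.35}
$$

The nonresonant part is removed by a normal form. We apply (2.12) to $p_3$ with $H_1=\omega$ and $H_2=G/t-D^2/2$, so that $h_2-h_1=-\Phi$. This gives

$$
\frac d{dt}\Big(4\varepsilon\,\mathrm{Re}\langle b,\mathrm{Op}(p_3)z\rangle\Big)=-4\varepsilon\,\mathrm{Im}\langle b,\mathrm{Op}((1-\chi_0^2)\mu w)z\rangle+O(\|W\|\mathcal R).\tag{2.36}
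$$

Finally let

$$\mathcal F=\|W\|^2+4\varepsilon\,\mathrm{Re}\langle b,\mathrm{Op}(p_3)z\rangle+\mathcal E(Z).$$

For large $T$ we have $\frac12\|W\|^2\le\mathcal F\le C\|W\|^2$. We add (2.8), (2.35) and (2.36). The terms of order $\varepsilon$ cancel, because $q-\mathrm{Op}(\mu w)=[\mu,w]=O(\ell/t)$ by (2.13). Hence

$$\frac{d\mathcal F}{dt}\ge-C\big(t^{-1}\mathcal F+r\,\mathcal F^{1/2}\big),$$

and (2.28) follows from Gronwall's inequality. ∎

We can now complete Step 1. From here on, constants may depend on all the data.

**Proposition 2.3.** *Assume (2.1)–(2.3), and let $\Lambda$ be as in Proposition 2.2. For large $t$, let $(u_a,A_a,\partial_tA_a)$ be continuous and bounded in $X$, and let $(R_1,R_2)$ be continuous in $H^1\oplus L^2$, with*

$$
\|R_1\|_{H^1}+\|R_2\|\le Ct^{-\lambda-1}\qquad\text{for some }\lambda>\Lambda,\ \lambda\ge3 .\tag{2.37}
$$

*Then (1.1) has a unique finite energy solution such that $(v,B)=(u-u_a,A-A_a)$ satisfies $\|(v,B)\|_*=O(t^{-\lambda})$. Furthermore*

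$$
\|(v,B,\partial_tB)\|_X=O(t^{-1/2}),\qquad \|v\|_\infty+\|B\|_\infty=O(t^{-3/2}).\tag{2.38}
$$

**Proof.** For large $s$, consider the solution of (1.1) with data $(u_a,A_a,\partial_tA_a)(s)$ at time $s$. Let $(v_s,B_s)$ be its difference with $(u_a,A_a)$, and define $W_s$ by (2.5). By Proposition 2.1, $(v_s,B_s,\partial_tB_s)$ is bounded in $X$ uniformly in $s$ and $t$. Since $\|f\|_\infty^2\le\|f\|\,\|\partial_xf\|$, we have

$$
\|v_s\|_\infty+\|B_s\|_\infty\le C\|W_s\|^{1/2}.\tag{2.39}
$$

Fix a large $T$, and suppose that $\|W_s\|\le t^{-5/2}$ on some interval $[t_1,s]$ with $t_1\ge T$. On that interval,

$$\|B_sv_s\|+\||v_s|^2\|\le Ct^{-5/4}\|W_s\|\le t^{-1}\|W_s\| .$$

Proposition 2.2, applied to (1.2) with $r=Ct^{-\lambda-1}$, gives

$$
\|W_s(t)\|\le Ct^{-\lambda}\tag{2.40}
$$

on $[t_1,s]$, with $C$ independent of $s$, $t_1$ and $T$. For large $T$ the right hand side is at most $t^{-5/2}/2$. By continuity, (2.40) holds on all of $[T,s]$.

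Now consider two solutions of (1.2) that are bounded in $X$ and satisfy (2.40). Their difference solves (2.4). By (2.39), its sources are bounded by $Ct^{-\lambda/2}\le t^{-1}$ times its norm $\|\cdot\|_*$, so that Proposition 2.2 applies with $r=0$. For $T\le t\le s\le s'$ we obtain

$$\|W_s(t)-W_{s'}(t)\|\le C(s/t)^\Lambda\|W_{s'}(s)\|\le Cs^{\Lambda-\lambda}.$$

Therefore $W_s$ converges as $s\to\infty$, locally uniformly in $t$. The limit satisfies (2.39) and (2.40), is bounded in $X$, and solves (1.2) in Duhamel form. The nonlinear terms are bounded in $X$, so that the limit is continuous in $X$. The corresponding solution of (1.1) extends to all times by Proposition 2.1. The same estimate of differences proves uniqueness.

The second part of (2.38) follows from (2.39) and (2.40). For the first part, the Klein-Gordon energy estimate gives

$$\|\omega B_s\|+\|\partial_tB_s\|\le C\int_t^s(\|v_s\|+\|R_2\|)\,dt'\le Ct^{1-\lambda}.$$

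We then differentiate the equation for $v_s$ in $x$. Since $A=A_a+B_s$ is real,

$$\|\partial_xv_s\|\le\int_t^s\big(\|\partial_xA\|\,\|v_s\|_\infty+\|B_su_a\|_{H^1}+\|R_1\|_{H^1}\big)dt'\le C\big(t^{1-\lambda/2}+t^{2-\lambda}\big).$$

These bounds pass to the limit $s\to\infty$, and $\lambda\ge3$. ∎

## 3. Approximate solutions, remainder estimates and end of the proof

In this section we construct $(u_a,A_a)$ and derive Proposition 1.1 from Proposition 2.3. We fix $N\ge8$ and an asymptotic state satisfying (1.12) and (1.13). We write $\varepsilon=t^{-1/2}$ and $s=\ln t$, and we look for finite sums

$$
u_a=(it)^{-1/2}e^{ix^2/2t-i\varphi s}\sum_nU_n(t,y)e^{-in\theta},\qquad A_a=t^{-1/2}\sum_nV_n(t,y)e^{-in\theta},\tag{3.1}
$$

with $V_{-n}=\overline{V_n}$. The remainders $R_1$ and $R_2$ then have the same form as $u_a$ and $A_a$, with $U_n$ and $V_n$ replaced by

$$
R^U_n=L_nU_n-\varepsilon\sum_lV_lU_{n-l},\qquad R^V_n=P_nV_n+\varepsilon\sum_lU_{n+l}\overline{U_l}.\tag{3.2}
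$$

To compute $L_n$ and $P_n$ we use the variables $(t,y)$, so that $\partial_t$ is now taken at fixed $y$. The operator $i\partial_t+\frac12\partial_x^2$, conjugated by $(it)^{-1/2}e^{ix^2/2t}$, becomes $i\partial_t+(2t^2)^{-1}\partial_y^2$. Since $\Omega'=-\kappa$, this gives

$$
L_n=i\partial_t+n\Omega+t^{-1}(\varphi+n\psi)+\tfrac12\big(in\kappa+t^{-1}\partial_y-it^{-1}s(\varphi'+n\psi')\big)^2 .\tag{3.3}
$$

In the variables $(t,x)$, the function $t\Omega=m(t^2-x^2)^{1/2}$ has derivatives $(\omega_0,-\kappa)$ and satisfies $\Box(t\Omega)=\omega_0/t$. Using $\kappa=y\omega_0$, we obtain

$$
P_n=m^2(1-n^2)-2n\omega_0\big(i\partial_t+t^{-1}n\psi\big)+t^{-2}P_n' .\tag{3.4}
$$

Here $P_n'$ is a second order differential operator in $t\partial_t$ and $\partial_y$. Its coefficients are polynomials in $y$, $s$, $n\psi$, $n\psi'$ and $n\psi''$.

Let $\mathcal O_j$ be the set of finite sums $\sum_{i\ge j}\varepsilon^ic_i(s,y)$, where the $c_i$ are polynomials in $s$. We call $i$ the order of the term $\varepsilon^ic_i$. At first the $c_i$ are defined only for $y$ different from $\pm y_1,\dots,\pm y_N$. Their regularity is the object of Lemma 3.2.

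By (3.3) and (3.4), the operators $L_n-d_n$ (for $n\ne0$) and $P_n-m^2(1-n^2)$ raise the order by at least two. The operators $L_0-(i\partial_t+\varphi/t)$ and $P_1+2\omega_0(i\partial_t+\psi/t)$ raise it by four. We call $U_0$ and $V_{\pm1}$ the *principal* components and the others *secondary*, and similarly for the remainders.

**Lemma 3.1.** *There exist $U_n,V_n\in\mathcal O_0$, only finitely many of them nonzero, such that all $R^U_n$ and $R^V_n$ belong to $\mathcal O_{N+1}$. Up to terms in $\mathcal O_2$, the only nonzero components are*

$$
\begin{gathered}
U_0=w_+,\qquad V_1=a_+,\qquad V_{-1}=\bar a_+,\\
U_1=\varepsilon\,\frac{a_+w_+}{d_1},\qquad U_{-1}=\varepsilon\,\frac{\bar a_+w_+}{d_{-1}},\qquad V_0=-\varepsilon\,\frac{|w_+|^2}{m^2}.
\end{gathered}\tag{3.5}
$$

**Proof.** Let $(H_j)$ be the statement that the secondary remainders belong to $\mathcal O_j$ and the principal ones to $\mathcal O_{j+1}$. We start from (3.5), together with

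$$
U_2=\varepsilon^2\,\frac{a_+^2w_+}{d_1d_2},\qquad U_{-2}=\varepsilon^2\,\frac{\bar a_+^2w_+}{d_{-1}d_{-2}} .\tag{3.6}
$$

Substitution in (3.2) shows that the secondary remainders belong to $\mathcal O_3$. Modulo $\mathcal O_4$, the principal remainders are

$$R^U_0=\varepsilon^2w_+\big(\varphi+m^{-2}|w_+|^2-g|a_+|^2\big),\qquad R^V_1=\varepsilon^2a_+\big(-2\omega_0\psi+g|w_+|^2\big).$$

They vanish by (1.10). Thus $(H_3)$ holds.

Assume $(H_j)$, with $3\le j\le N$. Let $r^U_n$ and $r^V_n$ be the coefficients of order $j$ of the secondary remainders, and those of order $j+1$ of the principal ones. We add

- $\varepsilon^{j-1}\xi$ to $U_0$, $\varepsilon^{j-1}\eta$ to $V_1$ and $\varepsilon^{j-1}\bar\eta$ to $V_{-1}$;
- $\varepsilon^j\xi_n$ to each secondary $U_n$, and $\varepsilon^j\eta_n$ to each secondary $V_n$.

The secondary remainders stay in $\mathcal O_j$. Their terms of order $j$ vanish if

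$$
\begin{aligned}
d_n\xi_n&=-r^U_n+\delta_{n,1}(a_+\xi+w_+\eta)+\delta_{n,-1}(\bar a_+\xi+w_+\bar\eta),\\
m^2(1-n^2)\eta_n&=-r^V_n-2\delta_{n,0}\,\mathrm{Re}(\bar w_+\xi).
\end{aligned}\tag{3.7}
$$

In a principal remainder, every quadratic term contains a secondary factor. Hence the principal remainders stay in $\mathcal O_{j+1}$, and products of two corrections do not contribute to them at order $j+1$. With $\lambda_j=(j-1)/2$, their terms of order $j+1$ vanish if

$$
\begin{aligned}
\big(i(\partial_s-\lambda_j)+\varphi\big)\xi&=w_+\eta_0-\frac{|w_+|^2}{m^2}\xi+a_+\xi_{-1}+\bar a_+\xi_1+\frac{\bar a_+w_+}{d_{-1}}\eta+\frac{a_+w_+}{d_1}\bar\eta-r^U_0,\\
2\omega_0\big(i(\partial_s-\lambda_j)+\psi\big)\eta&=\bar w_+\xi_1+w_+\bar\xi_{-1}+\frac{a_+w_+}{d_1}\bar\xi+\frac{a_+\bar w_+}{d_{-1}}\xi+r^V_1 .
\end{aligned}
$$

We substitute (3.7) and use (1.10). These equations become

$$
(\partial_s-\lambda_j-\mathcal B)(\xi,\eta)=(F_1,F_2),\tag{3.8}
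$$

where

$$
\mathcal B(\xi,\eta)=-i\Big(2w_+\,\mathrm{Re}\big(g\bar a_+\eta-m^{-2}\bar w_+\xi\big),\ \ \omega_0^{-1}g\,a_+\,\mathrm{Re}(\bar w_+\xi)\Big),\tag{3.9}
$$

$$
\begin{aligned}
F_1&=i\big(r^U_0+m^{-2}w_+r^V_0+a_+r^U_{-1}/d_{-1}+\bar a_+r^U_1/d_1\big),\\
F_2&=-i(2\omega_0)^{-1}\big(r^V_1-\bar w_+r^U_1/d_1-w_+\overline{r^U_{-1}}/d_{-1}\big).
\end{aligned}\tag{3.10}
$$

The two components of $\mathcal B(\xi,\eta)$ are real multiples of $iw_+$ and $ia_+$. Therefore the real linear map $\mathcal B$ satisfies $\mathcal B^2=0$. It commutes with $\partial_s$, and $\lambda_j\ne0$. Hence (3.8) has the polynomial solution

$$
(\xi,\eta)=-\sum_{i\ge0}\lambda_j^{-i-1}(\partial_s-\mathcal B)^i(F_1,F_2),\tag{3.11}
$$

where the sum is finite. We define $\xi_n$ and $\eta_n$ by (3.7). This preserves the relation $V_{-n}=\overline{V_n}$ and yields $(H_{j+1})$. The lemma follows after the step $j=N$. ∎

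By (3.2) and induction, a term of order $i$ in $U_n$ or $R^U_n$ vanishes unless $|n|\le i$. A term of order $i$ in $V_n$ or $R^V_n$ vanishes unless $|n|\le i+1$. The construction therefore divides only by the $d_n$ with $|n|\le N$.

**Lemma 3.2.** *The coefficients of $U_n$, $V_n$, $R^U_n$ and $R^V_n$ belong to $\mathcal S$, and are supported in $[-1,1]$ if $n\ne0$. If $\varphi$ has a pole at one of the points $\pm y_1$, then all coefficients of $U_n$ and $R^U_n$ vanish there to order at least 7. If $\psi$ has a pole there, the same holds for all coefficients with $n\ne0$.*

**Proof.** Every term with $n\neq0$ contains a factor supported in $[-1,1]$ and vanishing to infinite order at $y=\pm1$. The functions by which it is multiplied, and their derivatives, have at most power singularities at $\pm 1$. All operations preserve rapid decay at infinity. It therefore suffices to consider a neighbourhood of one resonant velocity $y_*=\pm y_n$ with $n\le N$.

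By (1.13), one of the functions $w_+$ and $a_+$ vanishes to order at least $6N$ at $y_*$. We distinguish a set of *marked* components, together with the corresponding remainders, as follows.

- If $w_+$ vanishes to that order, we mark all the $U_n$. In this case $\psi$ is smooth near $y_*$.
- Otherwise we mark the $U_n$ and $V_n$ with $n\ne0$. In this case $\varphi$ is smooth near $y_*$.

In both cases, every term of a marked remainder contains a marked factor. The possibly singular phase occurs only in the operators $L_n$, $P_n$ acting on marked components. It has at most a simple pole, so that those operators lower the order of vanishing by at most 4. Division by $d_n$ is applied only to marked quantities.

Suppose that all coefficients are smooth near $y_*$, and that the marked ones vanish to order $r$, where $6\le r\le6N-1$. This holds for (3.5) and (3.6) with $r=6N-1$. Then all remainders are smooth, and the marked ones vanish to order $r-4$. By (3.10), $F_1$ and $F_2$ are smooth, and the marked one vanishes to order $r-5$.

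The coefficients of $\mathcal B$ are smooth, and the marked component of $\mathcal B(\xi,\eta)$ vanishes to order $6N-1$. By (3.11), $\xi$ and $\eta$ are smooth, and the marked one vanishes to order $r-5$. By (3.7), $\xi_n$ and $\eta_n$ are smooth, and the marked ones vanish to order $r-6$.

After the $N-2$ steps of Lemma 3.1, the marked components vanish to order at least 11, and the marked remainders to order at least 7. ∎

**Proposition 3.1.** *The functions (3.1) satisfy (2.1)–(2.3), with $w=i^{-1/2}w_+e^{-i\varphi\ln t}$, with $A_0$ given by (1.11), and with $M_0$ depending only on $m$ and $M$. For large $t$, $(u_a,A_a,\partial_tA_a)$ is continuous and bounded in $X$, and $(R_1,R_2)$ is continuous in $H^1\oplus L^2$. Furthermore*

$$
\|R_1\|_{H^1}+\|R_2\|=O(t^{-N/2}),\qquad \|(u_a-u_0,A_a-A_0,\partial_t(A_a-A_0))\|_X=O(t^{-1/2}).\tag{3.12}
$$

**Proof.** A derivative falling on a singular phase lowers the order of vanishing by at most 2. By Lemma 3.2, the functions $u_a$ and $A_a$ are therefore of class $\mathcal C^2$, and (3.2) holds everywhere. The same observation, with $6N\ge8$, proves (2.3). The estimate (2.2) follows from (1.12).

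We have $|d_{-1}|\ge|d_1|\ge c|y^2-y_1^2|$ on $(-1,1)$, with $c>0$ depending only on $m$. Hence (3.5) and (1.12) give

$$\|u_a-u_0\|_\infty+\|A_a-A_0\|_\infty\le t^{-1}\big(2M/c+M^2/m^2+o(1)\big),$$

which proves (2.1).

The map $f\mapsto t^{-1/2}f(x/t)$ preserves the $L^2$ norm. By Lemma 3.2, a term of order $i$ in (3.1) is thus bounded in $L^2$, together with its first derivatives in $x$ and $t$, by $\varepsilon^i$ times a power of $\ln t$. The same holds for the terms of $R_1$ and $R_2$. The terms (3.5) contain no such power, and the remainders belong to $\mathcal O_{N+1}$. This proves (3.12) and the statements on continuity and boundedness. ∎

**Proof of Proposition 1.1.** Given $m$ and $M$, let $M_0$ be as in Proposition 3.1, and let $\Lambda$ be as in Proposition 2.2. Both depend only on $m$ and $M$, and not on $N$. We choose $N\ge8$ such that $\lambda=N/2-1>\Lambda$.

By Proposition 3.1, the assumptions of Proposition 2.3 are satisfied with this $\lambda$. This gives existence, uniqueness and (1.16). The estimates (1.14) and (1.15) follow from (2.38), (2.1) and (3.12).

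It remains to prove density. Schwartz states are dense in $X$. Given one of them, we multiply $w_+$ by a smooth function with values in $[0,1]$ that vanishes near $\pm y_1$ and equals 1 outside a set of small measure. The left hand side of (1.12) is then finite, and we take $M$ larger than it. We next multiply $w_+$ by a second such function, which vanishes near $\pm y_n$ for all $n\le N(m,M)$. This ensures (1.13) and preserves (1.12). The two operations change $\langle y\rangle w_+$ in $L^2$, and hence $u_+$ in $H^1$, by an arbitrarily small amount. ∎

**Remark 3.1.** Suppose that an asymptotic state is admissible for two values $N<N'$. The steps $j>N$ of Lemma 3.1 add only terms in $\mathcal O_N$, whose norm $\|\cdot\|_*$ is $O(t^{1-N/2})$. The solution obtained with $N'$ therefore satisfies (1.16) with $N$, and the two solutions coincide by uniqueness.
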